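\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{emp}[theorem]{}

\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}

\title{New Points on Curves: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an infinite field with $\chr(K)\neq 2$, and let
$L_1,\dots,L_t$ be separable extensions of $K$ whose degrees add up to
$d$. Let $g\geq 1$ satisfy $d\leq 4g+6$. By a theorem of Liu and
Lorenzini, infinitely many geometrically distinct hyperelliptic curves
$X/K$ of genus $g$ have distinct closed points with residue fields
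$L_1,\dots,L_t$, one of which has large order in the Jacobian. We give a
short proof. A count of parameters and one determinant take the place of
moduli spaces, stable reduction, Weil restrictions and relative
Jacobians. The proof also gives large order to all of the points at once.

\vspace*{.3cm}
\noindent
{\tiny KEYWORDS} New point, hyperelliptic curve, elliptic curve, torsion.

\noindent
{\tiny MATHEMATICS SUBJECT CLASSIFICATION: 11G05, 11G30, 14G05}
\end{abstract}

\maketitle

\section{Introduction}

Let $L/K$ be a finite extension of fields, and let $X$ be a variety over
$K$. Following Liu and Lorenzini \cite{LL}, we call a point of $X(L)$
\emph{new} when no smaller field between $K$ and $L$ is a field of
definition for it. They ask for which $g\geq 1$ some curve of genus $g$
over $K$ has a new point over $L$. The purpose of this article is to give
an elementary proof of their main theorem, in the following form.

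\medskip
\noindent
{\bf Theorem (see \ref{thm.main} and \ref{cor.LL}).} {\it Suppose that
$K$ is infinite and $\chr(K)\neq 2$. Consider finite separable extensions
$L_1,\dots,L_t$ of $K$, repetitions allowed, of total degree $d$. Let
$g\geq 1$ satisfy $d\leq 4g+6$, and let $N>1$. Then infinitely many
hyperelliptic curves $X/K$ of genus $g$, no two isomorphic over
$\overline K$, carry distinct new points $P_i\in X(L_i)$,
$i=1,\dots,t$, whose images in $\Jac(X)$ all have order larger than $N$.}

\medskip
The inequality $d\leq 4g+6$ holds whenever $g\geq\lfloor d/4\rfloor$, and
it also covers the sharper values of the genus in \cite{LL}, Theorem 2.1.
In that theorem, large order is obtained for at least one of the points.
A second count of parameters recovers \cite{LL}, Corollary 3.3, with no
discussion of cases according to the degree.

\medskip
\noindent
{\bf Theorem (see \ref{cor.elliptic}).} {\it With $K$ and $N$ as above,
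let $L/K$ be separable of degree at most $10$. Then the elliptic curves
over $K$ having a new point over $L$ of order larger than $N$ have
infinitely many $j$-invariants. If $K$ is a global field, the same holds
for new points of infinite order.}

\medskip
For number fields and degree at most $9$, elliptic curves with a new
point of infinite order were first found by Rohrlich \cite{Roh} (see also
\cite{Mat}). The curves used below are those of \cite{LL}. One writes a
product of minimal polynomials as $h^2-\ell$, with $\deg\ell<\deg h$, and
considers $y^2=\ell(x)$. For rational points this device is due to Mestre
\cite{Mes}, and it was developed by Shioda \cite{Shi}. The plan of
choosing the generators of the $L_i$ outside a hypersurface also comes
from \cite{LL}. Suresh \cite{Sur}, 2.4 and 2.5, takes $d=4g+6$ and
observes that the construction of \cite{LL} turns into that of Mestre
when conjugates are used as coordinates; we do the same. Over Hilbertian
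fields he obtains a stronger conclusion on the rank (\cite{Sur},
Theorem 1.5), using Shioda's independence theorem and N\'eron's
specialization theorem.

What we simplify is the proof that these curves have the required
properties. To get infinitely many isomorphism classes, \cite{LL} uses
the coarse moduli space of stable curves and computations of stable
reduction, with a separate argument in genus $1$ (2.13 and Section 6
there). We use instead the classical count of parameters, which here is
the inequality $4<2g+3$ (Lemma \ref{lem.iso}). To get a point of large
order, \cite{LL} constructs a morphism to a Weil restriction of the
Jacobian of the tautological family (2.14--2.17 there). We use instead
one system of linear equations, and solve it by hand for a nodal cubic
(Lemma \ref{lem.torsion}). Neither lemma involves the fields $L_i$, which
enter only in Proposition \ref{pro.avoid}.

The determinant of this linear system is that of Cayley's criterion for
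Poncelet polygons (see \cite{GH}, and \cite{Can} for hyperelliptic
analogues). Our computation on the nodal cubic is an instance of the
known link between polynomial Pell equations and generalized Jacobians
(\cite{Ber}, \cite{Zan}). No result of the articles cited so far is used
in the proofs.

\begin{convention}
Throughout, $K$ is an infinite field with $\chr(K)\neq 2$, and
$k:=\overline K$ is an algebraic closure, in which all finite extensions
of $K$ are embedded. As in \cite{LL}, a \emph{hyperelliptic curve} is a
smooth projective geometrically connected double cover of $\mathbb P^1$
of positive genus, so that genus $1$ is allowed. An element of infinite
order is considered to have order larger than $N$.
\end{convention}

\section{Fixing the extensions and the genus}

Fix $g\geq 1$. Let $V\subset k[x]$ be the space of polynomials of degree
at most $2g+2$, and let $V^\circ$ consist of those which are separable of
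degree $2g+2$. For $\ell\in V^\circ$, let $X_\ell$ be the hyperelliptic
curve $y^2=\ell(x)$, of genus $g$. Write $\iota$ for the involution
$y\mapsto -y$ and $D$ for the polar divisor of $x$, and consider the
morphism
$$\varphi: X_\ell\longrightarrow \Jac(X_\ell),\qquad P\longmapsto [2P-D].$$
Over $k$, it is an Abel--Jacobi embedding followed by multiplication by
$2$ and a translation, so its degree onto its image is at most $4^g$.
When $\ell\in K[x]$, both $X_\ell$ and $\varphi$ are defined over $K$. In
that case, a point of $X_\ell(L)$ whose $x$-coordinate generates $L/K$ is
new, and is called a \emph{special} new point.

\begin{theorem}\label{thm.main}
Let $L_1,\dots,L_t$ be finite separable extensions of $K$, repetitions
allowed, with $d:=\sum_i[L_i:K]\leq 4g+6$. Let $N>1$ be an integer. Then
there are infinitely many curves $X=X_\ell$ with
$\ell\in V^\circ\cap K[x]$, no two isomorphic over $k$, which have the
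following properties.
\begin{enumerate}[\rm (a)]
\item There are special new points $P_i\in X(L_i)$, $i=1,\dots,t$, whose
underlying closed points $Q_1,\dots,Q_t$ are distinct.
\item Every $\varphi(P_i)$ has order larger than $N$.
\item At least $4g+6-d$ points of $X(K)$ are different from
$Q_1,\dots,Q_t$.
\end{enumerate}
\end{theorem}

The proof is given in \ref{proof}. We first check that this statement
contains those of \cite{LL}.

\begin{corollary}\label{cor.LL}
Let $L_1,\dots,L_t$ be separable over $K$, of total degree $d\geq 7$.
Write $d=4q+j$ with $0\leq j\leq 3$.
\begin{enumerate}[\rm (1)]
\item The conclusions of Theorem {\rm\ref{thm.main}} hold with $g=q-1$ if
$j\neq 3$, and with $g=q$ if $j=3$. For $j=0,1,2,3$, the curves have
respectively at least $2,1,0,3$ additional $K$-rational points.
\item These conclusions also hold for every $g\geq\lfloor d/4\rfloor$.
\end{enumerate}
\end{corollary}

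\begin{proof}
In each case $g\geq 1$ and $4g+6-d\geq 0$, and the numbers listed are the
values of $4g+6-d$.
\end{proof}

Part (2) is the first theorem in the introduction of \cite{LL}. Part (1)
implies all four assertions of \cite{LL}, Theorem 2.1, where the numbers
of additional points are $1,1,0,2$.

\begin{emp}\label{facts}
Call a subset of a finite-dimensional $k$-vector space \emph{negligible}
if some non-zero polynomial vanishes on it. A finite union of negligible
sets is negligible, and so is the product of a negligible set with $k$.
The set $V\setminus V^\circ$ is negligible, because the leading
coefficient times the discriminant vanishes on it. We use three standard
facts.
\begin{enumerate}[\rm (i)]
\item The image of a polynomial map $k^r\to k^s$ with $r<s$ is
negligible. Indeed, $s$ polynomials in $r$ variables are algebraically
dependent.
\item A power series $f$ with constant term $1$ has a unique square root
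$\sqrt f$ with constant term $1$. Its coefficients are universal
polynomials over $\mathbb Z[1/2]$ in those of $f$, as one sees by solving
for them in turn.
\item A function on $X_\ell$ with poles bounded by $nD$ has the form
$a(x)+b(x)y$, where $a,b\in k[x]$, $\deg a\leq n$ and
$\deg b\leq n-g-1$. Indeed, it is regular on the affine curve, its even
and odd parts under $\iota$ again have poles bounded by $nD$, and $y$ has
polar divisor $(g+1)D$.
\end{enumerate}
\end{emp}

The next two lemmas show that the sets we have to avoid are negligible.
The proposition after them shows that any negligible set can be avoided.

\begin{lemma}\label{lem.iso}
For $\ell_0\in V^\circ$, the set of $\ell\in V^\circ$ with
$X_\ell\cong X_{\ell_0}$ over $k$ is negligible in $V$.
\end{lemma}

\begin{proof}
Two morphisms of degree $2$ from a hyperelliptic curve over $k$ to
$\mathbb P^1$ differ by automorphisms of the source and of the target
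(\cite{Har}, IV.4.4 for $g=1$, and IV.5.3 for $g\geq 2$). So if
$X_\ell\cong X_{\ell_0}$, an automorphism
$x\mapsto (c_1x+c_2)/(c_3x+c_4)$ of $\mathbb P^1$ carries the roots of
$\ell$ to those of $\ell_0$. After scaling the $c_i$ by a common factor,
$$\ell(x)=(c_3x+c_4)^{2g+2}\,\ell_0\Bigl(\frac{c_1x+c_2}{c_3x+c_4}\Bigr),$$
since the right side is a non-zero element of $V$ which vanishes at the
$2g+2$ roots of $\ell$. Thus $\ell$ lies in the image of a fixed
polynomial map $k^4\to V$, and $\dim V=2g+3>4$.
\end{proof}

\begin{lemma}\label{lem.torsion}
Let $n\geq 2$. Let $T_n$ be the set of $(\ell,u)\in V^\circ\times k$ such
that $n\varphi(P)=0$ for some point $P=(u,w)$ of $X_\ell$. Then $T_n$ is
negligible in $V\times k$.
\end{lemma}

\begin{proof}
For $f\in V$ with $f(0)=1$, consider the following condition on
$a,b\in k[x]$:
\begin{equation}\tag{$*$}\label{eq.linear}
a+b\sqrt f\equiv 0 \pmod{x^{2n}},\qquad \deg a\leq n,\quad \deg b\leq n-2.
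\end{equation}
This is a system of $2n$ homogeneous linear equations in the $2n$
coefficients of $a$ and $b$. By \ref{facts}(ii), its determinant
$\Delta(f)$ is a polynomial in the coefficients of $f$.

Let $(\ell,u)\in T_n$, with $P=(u,w)$ as in the statement, and assume
that $\ell(u)\neq 0$. Translate $x$ so that $P$ lies over $x=0$. Then $x$
is a local parameter at $P$, and $y$ has the expansion $w\sqrt f$, where
$f:=\ell(x+u)/\ell(u)$. By \ref{facts}(iii), and since $g\geq 1$, a
function with divisor $2nP-nD$ gives a non-zero solution of
\eqref{eq.linear}. Hence, for $M>\deg\Delta$, the polynomial
$$\ell(u)^M\,\Delta\bigl(\ell(x+u)/\ell(u)\bigr)$$
in $(\ell,u)$ vanishes on all of $T_n$, including the pairs with
$\ell(u)=0$. For any $f\in V$ with $f(0)=1$, its value at $(f,0)$ is
$\Delta(f)$. So it remains to find one such $f$, not necessarily in
$V^\circ$, with $\Delta(f)\neq 0$.

Choose $\lambda\in k\setminus\{\pm1\}$ with
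$(\lambda-1)^{2n}\neq(\lambda+1)^{2n}$. This is possible because the two
sides are different polynomials in $\lambda$. Put $c:=1/(1-\lambda^2)$
and $f:=(1+x)(1+cx)^2$. With $z:=\sqrt{1+x}$, we have $x=z^2-1$ and
$\sqrt f=cz(z^2-\lambda^2)$. If $(a,b)$ satisfies \eqref{eq.linear}, then
$$R(z):=a(z^2-1)+cz(z^2-\lambda^2)\,b(z^2-1)$$
is a polynomial of degree at most $2n$ which vanishes to order at least
$2n$ at $z=1$. So $R=\rho\,(z-1)^{2n}$ with $\rho\in k$. But
$R(\lambda)=R(-\lambda)$, which forces $\rho=0$. The even and odd parts
of $R$ then vanish, so $a=b=0$ and $\Delta(f)\neq 0$.
\end{proof}

\begin{proposition}\label{pro.avoid}
Let $L_1,\dots,L_t$ be separable over $K$, of total degree $d=4g+6$, and
let $B\subset V\times k^2$ be negligible. Then there are generators
$\beta_i$ of $L_i/K$ and polynomials $h,\ell\in K[x]$, with $\ell\in V$,
such that
\begin{enumerate}[\rm (1)]
\item $h^2-\ell$ is separable, and is the product of the minimal
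polynomials of $\beta_1,\dots,\beta_t$;
\item $(\ell,u,v)\notin B$ for any two distinct roots $u,v$ of
$h^2-\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $e:=2g+3=d/2$. For $\xi\in k^d$, let $m_\xi:=\prod_j(x-\xi_j)$. It
has the square root $S:=x^e\sqrt{\prod_j(1-\xi_j/x)}$ in $k((1/x))$. Let
$h_\xi$ be the polynomial part of $S$. Then
$$\ell_\xi:=h_\xi^2-m_\xi=(h_\xi-S)(h_\xi+S)$$
has degree less than $e$, that is, $\ell_\xi\in V$. No other monic $h$ of
degree $e$ has $h^2-m_\xi\in V$, since $(h-h_\xi)(h+h_\xi)$ has degree at
least $e$. By \ref{facts}(ii), the coefficients of $h_\xi$ and $\ell_\xi$
are polynomials over $\mathbb Z[1/2]$ in those of $m_\xi$.

Let $F(\ell,u,v)$ be a non-zero polynomial which vanishes on $B$ and is
divisible by $u-v$. We claim that the polynomial
$$G(\xi):=\prod_{i\neq j}F(\ell_\xi,\xi_i,\xi_j)$$
is non-zero. Pick $(\ell,u,v)$ with $F(\ell,u,v)\neq 0$. As $u\neq v$,
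there is a monic $h\in k[x]$ of degree $e$ with $h(u)^2=\ell(u)$ and
$h(v)^2=\ell(v)$. Given $i\neq j$, list the roots of $h^2-\ell$, with
multiplicity, as $\xi_1,\dots,\xi_d$, in such a way that $\xi_i=u$ and
$\xi_j=v$. By uniqueness, $\ell_\xi=\ell$. So no factor of $G$ is
identically zero, and the claim follows.

Let $\sigma_1,\dots,\sigma_d$ be the $K$-algebra homomorphisms from
$A:=\prod_i L_i$ to $k$. By separability, they identify $A\otimes_K k$
with $k^d$. In the coordinates given by a $K$-basis of $A$, the subset
$A$ is $K^d$, on which no non-zero polynomial vanishes since $K$ is
infinite. Hence there is $\beta=(\beta_1,\dots,\beta_t)\in A$ with
$G(\xi)\neq 0$ for $\xi:=(\sigma_j\beta)_j$. The $\xi_j$ are then
distinct. So $\beta_i$ has $[L_i:K]$ conjugates and generates $L_i$, and
$m_\xi\in K[x]$ is separable and is the product of the minimal
polynomials of the $\beta_i$. Take $h:=h_\xi$ and $\ell:=\ell_\xi$.
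\end{proof}

\begin{emp}\label{proof}
{\it Proof of Theorem} \ref{thm.main}. Add $4g+6-d$ copies of $K$ to the
list of the $L_i$. Part (a) for the longer list gives (c) for the
original one, so we may assume that $d=4g+6$.

Given $\ell_1,\dots,\ell_r\in V^\circ$, with $r\geq 0$, it suffices to
find one curve which satisfies (a) and (b) and is not isomorphic over $k$
to any $X_{\ell_j}$. Let $B$ be the set of $(\ell,u,v)\in V\times k^2$
such that $\ell\notin V^\circ$, or $X_\ell\cong X_{\ell_j}$ for some $j$,
or $(\ell,u)\in T_{N!}$. It is negligible by \ref{lem.iso} and
\ref{lem.torsion}. Take $\beta_i$, $h$ and $\ell$ as in \ref{pro.avoid},
and set
$$X:=X_\ell,\qquad P_i:=(\beta_i,h(\beta_i))\in X(L_i).$$
By \ref{pro.avoid}(2), we have $\ell\in V^\circ$, the curve $X$ is not
isomorphic to any $X_{\ell_j}$, and $N!\,\varphi(P_i)\neq 0$ for all $i$,
which gives (b). By \ref{pro.avoid}(1), the generators $\beta_i$ have
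distinct minimal polynomials, which gives (a). \qed
\end{emp}

\section{A refinement}

When $g=1$ and $d=10$, Theorem \ref{thm.main} does not provide a
$K$-rational point on $X$. To obtain elliptic curves, we show that the
points can be made to remain new in the Jacobian.

\begin{proposition}\label{pro.jac}
In Theorem {\rm\ref{thm.main}}, one can require in addition that each
$\varphi(P_i)$ be a new point of $\Jac(X)$ over $L_i$.
\end{proposition}

\begin{proof}
Let $C$ be the set of $(\ell,u,v)\in V^\circ\times k^2$ such that
$\varphi(P)=\varphi(Q)$ for some points $P$ and $Q$ of $X_\ell$ over $u$
and $v$, respectively. We claim that $C$ is negligible. To see this, we
may discard the triples with $(u-v)\ell(u)\ell(v)=0$. Since $2P\sim 2Q$
and $Q+\iota Q\sim D$, the divisor $2P+2\iota Q-2D$ is principal. By
\ref{facts}(iii), it is the divisor of some $a+by$ with $\deg a\leq 2$
and $\deg b\leq 1-g$. It is not invariant under $\iota$, so $b\neq 0$.
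Hence $g=1$, and we may take $b=1$. Comparing divisors, we find that
$$a^2-\ell=(a+y)(a-y)=c\,(x-u)^2(x-v)^2$$
for some $c\in k$. The seven coordinates of $(\ell,u,v)$ are thus
polynomials in the six coordinates of $(a,c,u,v)$, and the claim follows
from \ref{facts}(i).

Now replace $B$ by $B\cup C$ in \ref{proof}. The images of $\varphi(P_i)$
under the $[L_i:K]$ embeddings of $L_i$ in $k$ over $K$ are then
distinct. So $\varphi(P_i)$ is not defined over a smaller extension of
$K$.
\end{proof}

\begin{corollary}\label{cor.elliptic}
Let $L/K$ be separable of degree at most $10$, and let $N>1$.
\begin{enumerate}[\rm (1)]
\item Infinitely many elliptic curves $E/K$, no two with the same
$j$-invariant, have a new point over $L$ of order larger than $N$.
\item If $K$ is a global field, the same holds with a new point of
infinite order.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply \ref{pro.jac} with $g=t=1$, and take $E:=\Jac(X)$, which is
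isomorphic to $X$ over $k$.

(2) We deduce this from (1) as in \cite{LL}. If $L$ is a number field,
the orders of the $L$-rational torsion points of all elliptic curves over
$L$ have a common bound (Merel \cite{Mer}). If $L$ is a global function
field, the same is true for the elliptic curves whose $j$-invariant lies
outside the finite field of constants of $L$ (Levin \cite{Lev},
Theorem 1). Apply (1) with $N$ larger than this bound, and in the second
case discard the finitely many curves with constant $j$-invariant.
\end{proof}

\end{document}
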